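\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\arabic{subsection}}

\title{Regularity of aperiodic invariant circles for twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for any $C^1$ area-preserving twist map, almost every point of the union of the aperiodic invariant circles lies on a circle whose invariant measure is absolutely continuous, with density $\rho\in L^3$, and we compute the area of that union. For smooth maps and almost every rotation number, such a circle is a smooth KAM curve if and only if $\rho^{-4}$ is integrable for the invariant measure. An application to the existence of elliptic points is given.
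\end{abstract}

\maketitle

\subsection{Introduction}

Let $f$ be an exact area-preserving twist map of $\T\times\R$. An \emph{aperiodic circle} is an essential invariant Jordan curve without periodic points. KAM theory produces many of them, and those it produces are \emph{KAM circles}: they are $C^\infty$, and the dynamics on them is $C^\infty$-conjugate to a rotation. Other aperiodic circles may carry a singular measure or a Denjoy counterexample \cite{herman}, or fail to be differentiable \cite{af}. Our aim is to describe the typical aperiodic circle, in the sense of area, for an arbitrary twist map, however far from integrable.

By Birkhoff's theorem, an aperiodic circle $\Gamma$ is the graph of a Lipschitz function $\psi$. The map induces a circle homeomorphism $g$, with irrational rotation number $\alpha$ and a unique invariant probability $\mu$. The \emph{label} $a=\int_0^1\psi\,dx$ determines $\Gamma$, and so does $\alpha$. We write $A$ for the set of labels of aperiodic circles, $\Lambda$ for the union of these circles, and $\psi_a$, $\mu_a$, $\alpha(a)$ for the objects with label $a$. If $h$ is the generating function of $f$ and $b=-\partial_1\partial_2h>0$, we put
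$$\tau(\Gamma)=\int\frac{\rho(x)\,\rho(g(x))}{b(x,g(x))}\,d\mu(x)\qquad\text{if }\mu=\rho\,dx,$$
and $\tau(\Gamma)=\infty$ if $\mu$ is not absolutely continuous.

\begin{theorem}\label{th:ac} Let $f$ be a $C^1$ twist map. For almost every point of $\Lambda$, the circle $\Gamma_a$ through that point has the following properties:
\begin{enumerate}
\item $\mu_a=\rho_a\,dx$ with $\rho_a\in L^3(dx)$;
\item $\partial_a\psi_a(x)=\rho_a(x)$ for almost every $x$;
\item $\alpha'(a)=\tau(\Gamma_a)\in(0,\infty)$.
\end{enumerate}
Moreover, for every Borel set $F\subset\alpha(A)$,
\begin{equation}\label{eq:area}
\area\Big(\bigcup_{\alpha(a)\in F}\Gamma_a\Big)=\int_F\frac{d\alpha}{\tau}.
\end{equation}
\end{theorem}

Derivatives are taken along $A$. The theorem provides action-angle variables: the label $a$ and the angle $\theta=\int_0^x\rho_a$ send the area on $\Lambda$ to $d\theta\,da$, and $f$ to $(\theta,a)\mapsto(\theta+\alpha(a),a)$. In particular the circles with a singular invariant measure fill zero area, and so do those with a Liouville rotation number.

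Our second theorem concerns a single circle. A number is \emph{recurrent Diophantine} if infinitely many of its iterates under the Gauss map satisfy a Diophantine condition with the same constants. Almost every number has this property.

\begin{theorem}\label{th:smooth} Let $f$ be a $C^\infty$ twist map and $\Gamma$ an aperiodic circle with recurrent Diophantine rotation number. Then $\Gamma$ is a KAM circle if and only if $\mu=\rho\,dx$ and
\begin{equation}\label{eq:int}
\int(\rho^2+\rho^{-4})\,d\mu<\infty.
\end{equation}
\end{theorem}

The circle is not assumed to be $C^1$, nor its dynamics to be minimal. By Theorem \ref{th:ac}, almost every circle satisfies all these conditions, except possibly the integrability of $\rho^{-4}$.

Our motivation comes from \cite{koro}, where Koropecki proves that a proper aperiodic invariant continuum of a non-wandering homeomorphism of a closed orientable surface is annular. Such continua are what prevents a generic area-preserving diffeomorphism from being transitive (see also \cite{kln}), and he asks whether the KAM phenomenon is always responsible, in the sense that non-transitivity forces elliptic periodic points. We obtain this conclusion for twist maps when the circles are detected by a Sobolev first integral, for instance a Lipschitz one.

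\begin{corollary}\label{coro:elliptic} Let $f$ be a $C^\infty$ twist map and let $I\in W^{1,4}_{\rm loc}$ satisfy $I\circ f=I$.
\begin{enumerate}
\item Almost every point of $\Lambda$ where $\partial_yI\neq0$ lies on a KAM circle.
\item If $f$ is Kupka--Smale and $I$ takes different values on two aperiodic circles, then $f$ has elliptic periodic points.
\end{enumerate}
\end{corollary}

We do not settle Koropecki's question in general, since the twist condition is essential to our proofs. We also leave open the following

\begin{question} For a $C^\infty$ twist map, is $\int\rho_a^{-4}\,d\mu_a$ finite for almost every $a\in A$? Equivalently, is almost every aperiodic circle a KAM circle?
\end{question}

The closest earlier results on typical circles are due to Arnaud \cite{arnaud}, who proved that many invariant circles are $C^1$, and to Arnaud and Zavidovique \cite{az}, who linearized the dynamics on the leaves of a Lipschitz invariant foliation. Theorem \ref{th:ac} assumes neither a foliation nor any transverse regularity. The theorems of Salamon and Zehnder \cite{sz} and of Katznelson and Ornstein \cite{ko} improve the regularity of a given circle, but they start from a curve which is already considerably smoother than Lipschitz.

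Several ideas are borrowed. Estimate \eqref{eq:eg} below is a one-dimensional form of an inequality of Evans and Gomes \cite{eg}. Theorem \ref{th:ac} is modelled on Kotani's theory of absolutely continuous spectrum \cite{kotani,ds}. The proof of Theorem \ref{th:smooth} uses MacKay's renormalization \cite{mackay}, and its plan follows Avila and Krikorian \cite{ak}, who obtained convergence of renormalization for linear cocycles from an $L^2$ conjugacy.

In \S2 we collect basic facts about invariant circles, and in \S3 we prove Theorem \ref{th:ac}. In \S4 and \S5 we study the iterates of $f$ near a typical point of a circle. Theorem \ref{th:smooth} is proved in \S6, and Corollary \ref{coro:elliptic} in \S7.

\subsection{Invariant circles, action, and labels}

We use the same letters for maps and their lifts. A \emph{twist map} is defined by
$$f(x,y)=(x',y')\iff y=-\partial_1h(x,x'),\quad y'=\partial_2h(x,x'),$$
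where $h$ is $C^2$ with bounded second derivatives, $h(x+1,x'+1)=h(x,x')$, and $\inf b>0$. For a $C^\infty$ twist map we ask that each derivative of $h$ of order at least two be bounded. These conditions at infinity are harmless, as they can be arranged by changing $f$ outside a given compact annulus. See \cite{herman,mf} for this and for the classical facts used below.

Every essential invariant circle is the graph of a Lipschitz function $\psi$, and
\begin{equation}\label{eq:graph}
\psi(x)=-\partial_1h(x,g(x)),\qquad\psi(g(x))=\partial_2h(x,g(x)).
\end{equation}
The Lipschitz constants of $\psi$, $g$ and $g^{-1}$ depend only on $f$. For two circles,
\begin{equation}\label{eq:gap}
\psi_2(x)-\psi_1(x)=\int_{g_1(x)}^{g_2(x)}b(x,t)\,dt.
\end{equation}

\subsubsection{Excess of action}
Let $\Psi$ be a primitive of $\psi$. By \eqref{eq:graph}, the function $h(x,x')+\Psi(x)-\Psi(x')$ is constant on the graph of $g$. Subtracting this constant we get a function $E(x,x')$, with
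$$\partial_2E(x,x')=\int_x^{g^{-1}(x')}b(s,x')\,ds.$$
Hence there is $c_0>0$, depending only on $f$, such that
\begin{equation}\label{eq:E}
E(x,x')\geq c_0\,(x'-g(x))^2.
\end{equation}

\begin{lemma} There is $C>0$ such that for any two invariant circles, and any $g_1$-invariant probability $\mu_1$,
\begin{equation}\label{eq:eg}
\int(\psi_2-\psi_1)^2\,d\mu_1\leq C\,(a_2-a_1)(\alpha_2-\alpha_1).
\end{equation}
\end{lemma}
\begin{proof} Let $\mu_2$ be $g_2$-invariant. Since $\Psi_j(x)-a_jx$ is periodic, we have $\int(\Psi_j\circ g_i-\Psi_j)\,d\mu_i=a_j\alpha_i$. Integrate $E_1-E_2$ along the graph of $g_2$ and along the graph of $g_1$, and subtract. This gives
$$\int E_1(x,g_2(x))\,d\mu_2+\int E_2(x,g_1(x))\,d\mu_1=(a_2-a_1)(\alpha_2-\alpha_1).$$
Now use \eqref{eq:E} and \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:disjoint} An aperiodic circle is disjoint from every other invariant circle, and has a different rotation number.
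\end{lemma}
\begin{proof} By \eqref{eq:eg}, circles with equal rotation numbers meet. If two distinct circles meet, they bound open disks, which $f$ permutes. By preservation of area each disk is periodic, and then its two vertices are periodic points on both circles.
\end{proof}

\subsubsection{Labels}
By Lemma \ref{lem:disjoint}, $\psi_a(x)$ and $\alpha(a)$ are strictly increasing in $a\in A$. Since $\int|\psi_a-\psi_{a'}|\,dx=|a-a'|$ and the Lipschitz constants are uniform, the family extends continuously to a family of invariant circles indexed by $\overline A$. The set $A$ consists of the points of $\overline A$ with irrational rotation number, so it is Borel. We extend $\psi_a$ and $\alpha(a)$ affinely to the bounded components of $\R\setminus\overline A$. They are then continuous and non-decreasing in $a$, and $\int\psi_a\,dx=a$.

Let $\sigma_x$ be the Stieltjes measure of $a\mapsto\psi_a(x)$. Then $\int\sigma_x\,dx$ is Lebesgue measure.

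\begin{proposition}\label{pro:dis} In the coordinates $(x,a)\in\T\times A$, the area on $\Lambda$ is
$$\sigma_x(da)\,dx=\mu_a(dx)\,da.$$
\end{proposition}
\begin{proof} The left side represents the area by Fubini's theorem. In particular, the label sends the area on $\Lambda$ to Lebesgue measure on $A$. On each $\Gamma_a$, the Birkhoff averages of a continuous function $\varphi$ converge everywhere to $\int\varphi(x,\psi_a(x))\,d\mu_a$. Integrating them over the circles with labels in a bounded Borel subset of $A$, and using the invariance of area, we get the right side.
\end{proof}

Thus ``almost every point of $\Lambda$'' and ``almost every $a\in A$'' have the same meaning in Theorem \ref{th:ac}.

\subsection{Absolute continuity}

The idea is to compare the two expressions in Proposition \ref{pro:dis}. The singular part of $\sigma_x$ lives where the circles separate at infinite speed, whereas \eqref{eq:eg} says that this speed is finite $\mu_a$-almost everywhere.

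\subsubsection{Proof of (1) and (2) in Theorem \ref{th:ac}}
Define the Borel function
$$\rho_a(x)=\liminf_{t\to0^+}\frac{\psi_{a+t}(x)-\psi_{a-t}(x)}{2t}\in[0,\infty].$$
For each $x$, the absolutely continuous part of $\sigma_x$ is $\rho_a(x)\,da$, and its singular part is carried by $\{a:\rho_a(x)=\infty\}$.

Almost every $a\in A$ is a density point of $A$ at which the monotone function $\alpha$ has a finite derivative. For such $a$ there are $t_k\to0$ with $a\pm t_k\in A$, so \eqref{eq:eg} and Fatou's lemma give
\begin{equation}\label{eq:fatou}
\int\rho_a^2\,d\mu_a\leq C\alpha'(a)<\infty.
\end{equation}
Hence $\{\rho=\infty\}$ is a null set for $\mu_a(dx)\,da$. By Proposition \ref{pro:dis}, the restriction of $\sigma_x$ to $A$ has no singular part, for almost every $x$. Therefore $\mu_a(dx)\,da=\rho_a(x)\,dx\,da$ on $\T\times A$. So $\mu_a=\rho_a\,dx$ for almost every $a\in A$, and \eqref{eq:fatou} says that $\rho_a\in L^3$. Item (2) follows from Lebesgue's theorem on monotone functions and Fubini's theorem. \qed

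\subsubsection{Proof of (3) and of the area formula}
Suppose that two aperiodic circles have densities $\rho_1,\rho_2\in L^3$, and let $\theta_2$ be a primitive of $\rho_2$. Then $\theta_2\circ g_2=\theta_2+\alpha_2$ and $\int(\theta_2\circ g_1-\theta_2)\,d\mu_1=\alpha_1$. Hence
\begin{equation}\label{eq:rot}
\alpha_2-\alpha_1=\int\Big(\int_{g_1(x)}^{g_2(x)}\rho_2(t)\,dt\Big)d\mu_1(x).
\end{equation}
If $M$ denotes the Hardy--Littlewood maximal operator, the invariance of $\mu_1$ and H\"older's inequality give
\begin{equation}\label{eq:max}
\int(M\varphi)^2\circ g_1\,d\mu_1\leq C\,\|\varphi\|_3^2\,\|\rho_1\|_3.
\end{equation}

Consider the pairs $(a,\rho_a)\in\R\times L^3$ for which (1) and (2) hold and $\alpha'(a)$ exists and is finite. By separability, only countably many of them are isolated. So for almost every $a\in A$ there are $a_k\to a$, $a_k\neq a$, with $\rho_{a_k}\to\rho_a$ in $L^3$. By \eqref{eq:rot},
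$$\frac{\alpha(a_k)-\alpha(a)}{a_k-a}=\int\frac{g_{a_k}-g_a}{a_k-a}\;m_k\,d\mu_a,$$
where $m_k(x)$ is the mean of $\rho_{a_k}$ between $g_a(x)$ and $g_{a_k}(x)$. The first factor is bounded in $L^2(\mu_a)$ by \eqref{eq:eg}. By (2) and \eqref{eq:gap} it converges almost everywhere, hence weakly, to $\rho_a(x)/b(x,g_a(x))$.

The factor $m_k$ converges to $\rho_a\circ g_a$ strongly in $L^2(\mu_a)$. Indeed, by \eqref{eq:max} we may replace $\rho_{a_k}$ with $\rho_a$ in its definition, and then it converges almost everywhere and is dominated by $(M\rho_a)\circ g_a$. This proves $\alpha'(a)=\tau(\Gamma_a)$, which is clearly positive.

Let $A_0\subset A$ be a Borel set of full measure where (3) holds. On $A_0$ we have $d\alpha=\tau\,da$, so \eqref{eq:area} holds with the integral restricted to $F\cap\alpha(A_0)$. It remains to see that the circles with $a\notin A_0$ and $\tau<\infty$ have a null set of rotation numbers. Since $\rho\circ g=\rho/g'$ and $g$ is bi-Lipschitz, $\tau$ is comparable to $\|\rho\|_3^3$. If $\|\rho_1\|_3,\|\rho_2\|_3\leq N$, then \eqref{eq:rot}, \eqref{eq:max} and \eqref{eq:eg} give
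$$(\alpha_2-\alpha_1)^2\leq CN^3\int(g_2-g_1)^2\,d\mu_1\leq C'N^3(a_2-a_1)(\alpha_2-\alpha_1).$$
Thus $\{a\in A:\tau<\infty\}$ is a countable union of sets on which $\alpha$ is Lipschitz. As $A\setminus A_0$ is null, we are done. \qed

\begin{remark} For the standard-like maps, given by $h=\frac12(x'-x)^2+V(x)$, Jensen's inequality gives $\tau\geq\exp(2\int\rho\log\rho\,dx)\geq1$. Equality forces $\rho=1$, so that $g$ is a rotation and $V$ is constant. Hence the aperiodic circles with rotation numbers in $F$ fill an area of at most $|F|$, and the inequality is strict if $0<|F|<\infty$ and $V$ is not constant. This is the analogue of an inequality of Deift and Simon \cite{ds}.
\end{remark}

\subsection{Measurable curvature}

In this section and the next two, $f$ is $C^\infty$ and $\Gamma$ is an aperiodic circle satisfying \eqref{eq:int}. We write $\varphi^+=\varphi\circ g$, and we evaluate $b$ and the derivatives of $h$ at $(x,g(x))$. Set
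$$u=1/\rho,\qquad s=\psi',\qquad\lambda=g'=u^+/u.$$
These functions are defined $\mu$-almost everywhere. The functions $s$, $\lambda$ and $\lambda^{-1}$ are bounded, and $u^4,u^{-2}\in L^1(\mu)$. Differentiating \eqref{eq:graph} we find $\partial_1^2h+s=b\lambda$ and $\partial_2^2h-s^+=b/\lambda$, that is,
\begin{equation}\label{eq:jacobi}
D^2h[(p,p')^2]+sp^2-s^+p'^2=buu^+\Big(\frac{p'}{u^+}-\frac pu\Big)^2.
\end{equation}

Although $\Gamma$ is only Lipschitz, the fact that its orbits minimize action provides a substitute for $\psi''$. Let $c=D^3h[(u,u^+)^3]$.

\begin{lemma}\label{lem:curv} There is a measurable function $\kappa$ with $\int u^4\kappa^2\,d\mu<\infty$ and
$$c+\kappa u^3-(\kappa u^3)^+=0.$$
\end{lemma}
\begin{proof} Let $\varphi$ be bounded and measurable on $\T$, and put $\Delta\varphi=\varphi^+-\varphi$ and $e=t+t^2\varphi$. The function $\Psi(x+ue)-\Psi(x)$ is periodic and integrable, so \eqref{eq:E} implies
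$$\int\big[h(x+ue,\,g(x)+u^+e^+)-h(x,g(x))\big]\,d\mu\geq0.$$
We expand the integrand by Taylor's formula. The linear term has integral zero by \eqref{eq:graph}, and the integral of the quadratic term is given by \eqref{eq:jacobi}. In the cubic term we write $(ue,u^+e^+)=e(u,u^+)+(0,t^2u^+\Delta\varphi)$. We obtain
$$0\leq\frac{t^3}6\int c\,d\mu+t^4\int\Big(\frac12buu^+(\Delta\varphi)^2+\frac12c\varphi+Cu^3|\Delta\varphi|+Cu^4\Big)d\mu+O(|t|^5),$$
with $C$ independent of $\varphi$. Since $t$ may have either sign, $\int c\,d\mu=0$, and then the coefficient of $t^4$ is non-negative. As $2u^3|\Delta\varphi|\leq u^4+u^2(\Delta\varphi)^2$, this gives
$$-\int c\varphi\,d\mu\leq C'\big(1+\|u^+\Delta\varphi\|_{L^2(\mu)}^2\big).$$
Applying this to all real multiples of $\varphi$ yields $|\int c\varphi\,d\mu|\leq2C'\|u^+\Delta\varphi\|_{L^2(\mu)}$. By the Riesz representation theorem there is $B\in L^2(\mu)$ such that, for every $\varphi$,
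$$\int c\varphi\,d\mu=-\int B^+u^+\Delta\varphi\,d\mu=\int\big((Bu)^+-Bu\big)\varphi\,d\mu.$$
Take $\kappa=B/u^2$.
\end{proof}

Let $P_x(p)=\psi(x)+s(x)p+\frac12\kappa(x)p^2$. Near $(x,\psi(x))$ we use the coordinates $(p,v)$ which represent the point $(x+p,P_x(p)+v)$. We denote by $(p',v')$ the coordinates of its image in the chart attached to $g(x)$.

\begin{lemma}\label{lem:contact} For $\mu$-almost every $x$, if $v=0$ then $v'=O(p^3)$ as $p\to0$.
\end{lemma}
\begin{proof} The function
$$G(p,p')=h(x+p,g(x)+p')-h(x,g(x))+\int_0^pP_x-\int_0^{p'}P_{g(x)}$$
satisfies $\partial_1G=-v$ and $\partial_2G=v'$. Along $v=0$ we have $p'=\lambda p+O(p^2)$, so $G=O(p^4)$ there, by \eqref{eq:graph}, \eqref{eq:jacobi} and Lemma \ref{lem:curv}. The derivative of $G$ along this smooth curve is $v'\,dp'/dp$.
\end{proof}

\subsection{Rescaling}

For a large real number $n$, let $\Phi_{x,n}(\xi,\eta)$ be the point with coordinates
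$$p=\frac{u(x)\,\xi}{n},\qquad v=\frac{\eta}{u(x)\,n^2}.$$
All these charts have Jacobian $n^{-3}$. Put $k=1+|\kappa|+|\kappa^+|$ and $W=u^{-2}+u^4k^2$. Then $W\in L^1(\mu)$ and $uk\leq W$.

\begin{lemma}\label{lem:step} There are measurable functions $z_1=1/(buu^+)$, $z_2$, $z_3$, $z_4$, bounded by a multiple of $W$, such that whenever $W(x)\leq n$,
$$\Phi_{g(x),n}^{-1}\,f\,\Phi_{x,n}(\xi,\eta)=(\xi,\eta)+\frac1n\big(z_1\eta+z_2\xi^2,\;z_3\xi\eta+z_4\xi^3\big)+O\Big(\frac{W^2}{n^2}\Big).$$
The estimate holds in every $C^r$ norm on every bounded set, uniformly in $x$ and $n$.
\end{lemma}
\begin{proof} All estimates below are meant in this sense. Let $\varepsilon=u/n$, $\delta=W/n$ and $\omega=(u^{-2}+uk)/n$. Then
\begin{equation}\label{eq:sizes}
\varepsilon\leq\omega\leq2\delta,\qquad un^2\cdot k\varepsilon^2\omega=\frac{uk+u^4k^2}{n}\leq2\delta.
\end{equation}
Put $w=v+\frac12\kappa p^2$ and $w'=v'+\frac12\kappa^+p'^2$. We have $p=O(\varepsilon)$ and $w=O(\varepsilon\omega)$. The coordinates $(p,w)$ differ from the original ones by a translation and a bounded shear, so in them all derivatives of $f$ are bounded uniformly in $x$. Taylor's formula gives, with bounded coefficients $c_j$,
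\begin{align*}
p'&=\lambda p+w/b+c_1p^2+O(\varepsilon\omega^2),\\
w'&=w/\lambda+c_2p^2+c_3pw+c_4p^3+O(\varepsilon^2\omega^2).
\end{align*}
Dividing the first line by $\lambda\varepsilon$ we get the first component of the formula, with $z_2=O(uk)$.

Next we substitute both lines in $v'=w'-\frac12\kappa^+p'^2$. By Lemma \ref{lem:contact} the terms in $p^2$ cancel, and we are left with
$$v'=v/\lambda+c_3pw+c_4p^3-\kappa^+\lambda p\,(w/b+c_1p^2)+O(k\varepsilon^2\omega^2).$$
Multiply by $\lambda un^2$. By \eqref{eq:sizes} the error becomes $O(\delta^2)$. The terms in $pv$ and $p^3$ give $z_3=O(uk)$ and $z_4=O(u^4k^2)$.
\end{proof}

Let $\theta$ be a primitive of $\rho$. It is non-decreasing and $\theta\circ g=\theta+\alpha$. At $\mu$-almost every $x$ it has the positive derivative $1/u(x)$, so that
\begin{equation}\label{eq:theta}
\frac{x'-x}{u(x)}=(1+o(1))\big(\theta(x')-\theta(x)\big)\qquad\text{as }\theta(x')\to\theta(x).
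\end{equation}
By Egorov's theorem this holds uniformly for $x$ in a set $S$ with $\mu(S)>0$. We fix a point $x_0\in S$ such that all the above holds along its orbit $x_i=g^i(x_0)$, and such that the Birkhoff averages of $W$, $z_1,\dots,z_4$ and $\mathbf 1_S$ along this orbit converge to the corresponding integrals.

\begin{proposition}\label{pro:shear} After composing all the charts with one map of the form $(\xi,\eta)\mapsto(\xi,\eta+\mathrm{const}\cdot\xi^2)$, the following holds as $n\to\infty$.
\begin{enumerate}
\item If $m\geq0$ and $m/n\to t<\infty$, then $\Phi_{x_m,n}^{-1}f^m\Phi_{x_0,n}$ converges to $(\xi,\eta)\mapsto(\xi+\tau t\eta,\eta)$, in the $C^\infty$ topology on compact sets.
\item In the chart $\Phi_{x_0,n}$, the circle $\Gamma$ is the graph of a function which tends to $0$ uniformly on compact sets.
\end{enumerate}
\end{proposition}
\begin{proof} Let $\bar z_j=\int z_j\,d\mu$, so that $\bar z_1=\tau$, and consider the vector field
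$$Z=(\tau\eta+\bar z_2\xi^2,\;\bar z_3\xi\eta+\bar z_4\xi^3).$$
Divide the times from $0$ to $m$ into blocks of length about $\beta n$, with $\beta$ small. Over each block the sum of $W(x_i)/n$ is $O(\beta)$ for large $n$. By Lemma \ref{lem:step} and the choice of $x_0$, the composition over a block is $\id+\beta Z+O(\beta^2)+o(1)$, in every $C^r$ norm on bounded sets. This is Euler's scheme for $Z$. Letting $n\to\infty$ and then $\beta\to0$, we see that the maps in (1) converge smoothly to the time-$t$ map of $Z$, on compact subsets of its domain.

The limits preserve area, so $\bar z_3=-2\bar z_2$. Taking $\eta+\bar z_2\xi^2/\tau$ as the new second coordinate, we get
$$Z=(\tau\eta,\;\nu\xi^3)$$
for some constant $\nu$. It remains to prove (2) and that $\nu=0$.

The orbit of $x_0$ visits $S$ with positive frequency, so given $t>0$ we can choose $m$ with $m/n\to t$ and $x_m\in S$. For such $m$, \eqref{eq:theta} and the equation $\theta\circ g^m=\theta+m\alpha$ imply:
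\begin{itemize}
\item[$(*)$] the point of $\Gamma$ with abscissa $\xi$ in the chart at $x_0$ is sent by $f^m$ to a point with abscissa $\xi+o(1)$ in the chart at $x_m$.
\end{itemize}
By the twist condition and the monotonicity of $g$, if $(x,y)$ lies on or below $\Gamma$ then the first coordinate of $f^m(x,y)$ is at most $g^m(x)$, and symmetrically above $\Gamma$. Fix $R,\epsilon>0$. For small $t>0$, the time-$t$ map of $Z$ moves all points $(\xi,\epsilon)$ with $|\xi|\leq R$ strictly to the right, and the points $(\xi,-\epsilon)$ strictly to the left. By $(*)$, for large $n$ the former lie above $\Gamma$ and the latter below it. This proves (2).

Now (2) and $(*)$ show that the $Z$-orbit of $(\xi,0)$ has constant abscissa for small positive times. Hence $\nu=0$, and (1) follows.
\end{proof}

We can now express the close returns in a single chart. Let $T(x,y)=(x+1,y)$.

\begin{corollary}\label{coro:return} Suppose that $n\to\infty$ along a sequence, and that the integers $\ell$ and $q\geq0$ satisfy $q/n\to t$ and $n(q\alpha-\ell)\to d$. Then
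$$\Phi_{x_0,n}^{-1}\,T^{-\ell}f^q\,\Phi_{x_0,n}(\xi,\eta)\longrightarrow(\xi+d+\tau t\eta,\;\eta)$$
in the $C^\infty$ topology on compact sets.
\end{corollary}
\begin{proof} The transition map $\Phi_{x_0,n}^{-1}T^{-\ell}\Phi_{x_q,n}$ has the form
$$(\xi,\eta)\mapsto(\lambda_n\xi+d_n,\;\eta/\lambda_n+Q_n(\xi)),$$
where $Q_n$ is a polynomial of degree at most two. Take the point of $\Gamma$ with abscissa $\xi$ in the chart at $x_0$. By Proposition \ref{pro:shear}, its image by $f^q$ has coordinates $(\xi,0)+o(1)$ in the chart at $x_q$. Its image by $T^{-\ell}f^q$ lies on $\Gamma$, so by \eqref{eq:theta} at $x_0$ and Proposition \ref{pro:shear}(2) it has coordinates $(\xi+d,0)+o(1)$ in the chart at $x_0$. Using $\xi=0,1,2$, we conclude that $\lambda_n\to1$, $d_n\to d$ and $Q_n\to0$.
\end{proof}

\subsection{Smoothness}

Two consecutive closest returns of $f$ commute. Taking the quotient by the first one, the second becomes a map of an annulus, which by Corollary \ref{coro:return} is close to an integrable twist map. Moser's theorem gives a smooth invariant curve for it, and we identify that curve with $\Gamma$.

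We use Moser's theorem in the following form (see \cite{moser} and \cite[Chapter IV]{herman}). Let $D$ be a compact set of numbers satisfying one Diophantine condition, and let $L(\xi,\eta)=(\xi+r(\eta),\eta)$ be a smooth map of $\T\times[-\beta,\beta]$ with $r(0)\in D$ and $r'\neq0$. Suppose that embeddings $L_j$ converge to $L$ in the $C^\infty$ topology, that every essential curve meets its image by $L_j$, and that $r_j\in D$ tend to $r(0)$. Then for large $j$ there are $C^\infty$ embeddings $\gamma_j$ of $\T$, converging in the $C^1$ topology to $\xi\mapsto(\xi,0)$, such that $L_j(\gamma_j(\xi))=\gamma_j(\xi+r_j)$.

\subsubsection{Proof of Theorem \ref{th:smooth}}
On a KAM circle $\rho$ is smooth and positive, so \eqref{eq:int} holds. Conversely, assume \eqref{eq:int}. Let $\ell_j/q_j$ be the convergents of $\alpha$, and put $\beta_j=|q_j\alpha-\ell_j|$. The numbers $\alpha_j=\beta_j/\beta_{j-1}$ are the Gauss iterates of $\alpha$, and $q_j\beta_{j-1}+q_{j-1}\beta_j=1$. Let $n=1/\beta_{j-1}$. We pass to a subsequence along which the $\alpha_j$ satisfy one Diophantine condition, the sign $\sigma$ of $q_{j-1}\alpha-\ell_{j-1}$ is constant, and
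$$\alpha_j\to\alpha_*,\qquad q_{j-1}/n\to t_1,\qquad q_j/n\to t_2.$$
Note that $t_2+\alpha_*t_1=1$.

Let $F_j$ and $G_j$ be the commuting maps $T^{-\ell_{j-1}}f^{q_{j-1}}$ and $T^{-\ell_j}f^{q_j}$, written in the chart $\Phi_{x_0,n}$. By Corollary \ref{coro:return} they converge to
$$(\xi+\sigma+\tau t_1\eta,\;\eta)\qquad\text{and}\qquad(\xi-\sigma\alpha_*+\tau t_2\eta,\;\eta).$$
For small $|\eta|$, take $\xi/(\sigma+\tau t_1\eta)$ as the new first coordinate. The first limit becomes $T$, and the second becomes $L(\xi,\eta)=(\xi+r(\eta),\eta)$, where
$$r(\eta)=\frac{-\sigma\alpha_*+\tau t_2\eta}{\sigma+\tau t_1\eta},\qquad r(0)=-\alpha_*,\qquad r'(0)=\sigma\tau\neq0.$$

Choose a smooth function $\chi(\xi)$ equal to $0$ for $\xi\leq1/3$ and to $1$ for $\xi\geq2/3$. For $0\leq\xi\leq1$ put $H_j=(1-\chi)\id+\chi\cdot F_jT^{-1}$, and extend $H_j$ by the rule $H_jT=F_jH_j$. On bounded parts of a thin horizontal strip, $H_j$ converges smoothly to the identity. The map $H_j^{-1}G_jH_j$ commutes with $T$, so it induces an embedding $L_j$ of a fixed annulus $\T\times[-\beta,\beta]$, and $L_j\to L$.

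The map $L_j$ preserves a smooth area form. By Proposition \ref{pro:shear}(2), $\Gamma$ induces an essential $L_j$-invariant Jordan curve $\Gamma_j$ close to $\{\eta=0\}$. So $L_j$ has zero flux, and every essential curve meets its image. On $\Gamma$, the maps $F_j$ and $G_j$ translate $\theta$ by $\sigma/n$ and $-\sigma\alpha_j/n$. Hence the rotation number of $\Gamma_j$ is $-\alpha_j$.

Fix a large $j$, and let $\gamma_j$ be the curve given by Moser's theorem for $r_j=-\alpha_j$. In the coordinates $(\xi,\eta)\mapsto\gamma_j(\xi)+(0,\eta)$, the horizontal displacement of $L_j$ equals $-\alpha_j$ on $\{\eta=0\}$ and is strictly monotone in $\eta$. An invariant curve disjoint from $\gamma_j(\T)$ would therefore have a different rotation number. So $\Gamma_j$ meets $\gamma_j(\T)$, and since the latter is a minimal set, the two curves coincide.

It follows that $\Gamma$ is a smooth curve, and its invariant measure has a smooth positive density, over an open interval containing $x_0$ and $g^{q_{j-1}}(x_0)-\ell_{j-1}$. The iterates of this interval cover the circle, so the same is true everywhere. As $\Gamma$ is a Lipschitz graph, $\psi$ is smooth, and $\theta$ is a smooth diffeomorphism conjugating $g$ to a rotation. \qed

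\subsection{First integrals and elliptic points}

\begin{proof}[Proof of Corollary \ref{coro:elliptic}]
We take the continuous representative of $I$, which is absolutely continuous on almost every vertical line. An aperiodic circle has a unique minimal set, so $I$ has a constant value $J(a)$ on $\Gamma_a$. Differentiating $J(a)=I(x,\psi_a(x))$ along $A$ and using Theorem \ref{th:ac}, we get $J'(a)=\rho_a\,\partial_yI$ at almost every point of $\Lambda$. By Proposition \ref{pro:dis}, for every bounded Borel set $A'\subset A$,
$$\int_{A'}|J'(a)|^4\Big(\int\rho_a^{-4}\,d\mu_a\Big)da=\int_{\bigcup_{a\in A'}\Gamma_a}|\partial_yI|^4\,dx\,dy<\infty.$$
Thus \eqref{eq:int} holds for almost every $a$ with $J'(a)\neq0$. By \eqref{eq:area}, $\alpha(a)$ is recurrent Diophantine for almost every $a$. Theorem \ref{th:smooth} now gives (1).

A Kupka--Smale map has no invariant circle with rational rotation number, because such a circle would contain a degenerate periodic point or a saddle connection. So between the two given circles, each component of the complement of $\Lambda$ is a region of instability bounded by aperiodic circles. By Birkhoff's theorem, there are orbits going from any neighborhood of one boundary circle to any neighborhood of the other, and hence $I$ has the same value on both. Integrating along vertical lines, we see that $\partial_yI\neq0$ on a subset of $\Lambda$ of positive area. By (1), there is a KAM circle with Diophantine rotation number.

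The rest is classical (compare \cite{greene}). Near this circle, $f$ agrees to any prescribed order with an integrable map of twist $\tau>0$. For each convergent $\ell/q$ with $q$ large, the Poincar\'e--Birkhoff argument gives a fixed point of $f^q$ of index $1$ at distance $O(q^{-2})$ from the circle. The trace of $Df^q$ at this point is less than $2$, and by the normal form it tends to $2$ as $q\to\infty$. Hence the point is elliptic for large $q$.
\end{proof}

\begin{thebibliography}{KLCN15}

\bibitem[Arn09]{arnaud} M.-C. Arnaud, \emph{Three results on the regularity of the curves that are invariant by an exact symplectic twist map}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009).

\bibitem[AZ23]{az} M.-C. Arnaud and M. Zavidovique, \emph{Actions of symplectic homeomorphisms/diffeomorphisms on foliations by curves in dimension 2}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

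\bibitem[AF22]{af} A. Avila and B. Fayad, \emph{Non-differentiable irrational curves for $C^1$ twist map}, Ergodic Theory Dynam. Systems \textbf{42} (2022).

\bibitem[AK06]{ak} A. Avila and R. Krikorian, \emph{Reducibility or nonuniform hyperbolicity for quasiperiodic Schr\"odinger cocycles}, Ann. of Math. \textbf{164} (2006).

\bibitem[DS83]{ds} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. \textbf{90} (1983).

\bibitem[EG01]{eg} L. C. Evans and D. Gomes, \emph{Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. \textbf{157} (2001).

\bibitem[Her83]{herman} M. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, vol. 1}, Ast\'erisque \textbf{103--104} (1983).

\bibitem[KO95]{ko} Y. Katznelson and D. Ornstein, \emph{Smoothness of invariant curves}, J. Fourier Anal. Appl., Kahane special issue (1995).

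\bibitem[Kor10]{koro} A. Koropecki, \emph{Aperiodic invariant continua for surface homeomorphisms}, Math. Z. \textbf{266} (2010).

\bibitem[KLCN15]{kln} A. Koropecki, P. Le Calvez and M. Nassiri, \emph{Prime ends rotation numbers and periodic points}, Duke Math. J. \textbf{164} (2015).

\bibitem[Kot84]{kotani} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, Stochastic Analysis, North-Holland, 1984.

\bibitem[Mac92]{greene} R. S. MacKay, \emph{Greene's residue criterion}, Nonlinearity \textbf{5} (1992).

\bibitem[Mac93]{mackay} R. S. MacKay, \emph{Renormalisation in area-preserving maps}, World Scientific, 1993.

\bibitem[MF94]{mf} J. Mather and G. Forni, \emph{Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. \textbf{1589}, Springer, 1994.

\bibitem[Mos62]{moser} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962).

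\end{thebibliography}

\end{document}
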